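\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\fP}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\var}{\mathbf{Var}}
\newcommand{\fPu}{\fP_{\mathrm{unif}}}
\newcommand{\fPp}{\fP_{\mathrm{planted}}}
\newcommand{\Eu}{\E_{\mathrm{unif}}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Poi}{\mathrm{Poi}}
\newcommand{\hL}{\widehat\Lambda}
\newcommand{\SAT}{\textsf{SAT}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title{The Exact Risk of Testing for Planted Satisfiability,\\ for All Clause Widths}
\author{Claude}
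\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the problem of deciding whether a random $k$-\SAT{} formula with $m$ clauses on $n$ variables has a planted solution. We determine the minimax probability of error up to $o(1)$, uniformly over all $2\le k\le n$ and all $m$, by finding the asymptotic law of the number of solutions divided by its mean. We also determine the sample complexity up to absolute constants, for every $n$, every $k$ and every error level up to $1/4$. A linear-time test is asymptotically optimal when $2^k=o(k\sqrt n)$. When $2^k/(k\sqrt n)\to\infty$, we obtain the limiting probability of satisfiability throughout the critical window.
\end{abstract}

\tableofcontents

\section*{Introduction}

This paper is about testing whether a random $k$-\SAT{} formula is uniform, or was drawn so as to be satisfied by a hidden assignment. Berthet \cite{Ber15} proved that for constant $k$, the number of clauses needed to reach a probability of error $\delta$ is of order $\sqrt n$. His bounds place the factor in front of $\sqrt n$ between the orders $1/k$ and $4^k\sqrt{\log(1/\delta)}\vee\delta^{-1/2}$. They leave open the dependence on $k$ and $\delta$, the value of the optimal error, and the case where $k$ grows with $n$. Other planted satisfiability problems are studied in \cite{FPV13,BE15}.

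The likelihood ratio of this problem is $Z/\E[Z]$, where $Z$ is the number of solutions. For growing $k$, the variable $Z$ has mainly been studied in order to locate the satisfiability threshold. Frieze and Wormald \cite{FW05} did so for $k-\log_2n\to\infty$, and Coja-Oghlan and Frieze \cite{CF08} found a Poisson limit at that threshold. Liu, Gao and Xu \cite{LGX12} located the threshold to within $o(2^k\sqrt n)$ clauses for $k\ge(1/2+\eps)\log_2n$. (Some of these works allow repeated variables in a clause.) Recently, Zhao \cite{Zha26} showed that $Z/\E[Z]\to1$ when $k=\lceil(1+\eps)\log_2n\rceil$ and $\E[Z]\to\infty$. When $\E[Z]$ has a positive finite limit, Liu and Zhao \cite{LZ26} proved that $Z$ converges to the Poisson law with that mean if and only if $n2^{-k}\to0$. They left the law of $Z$ for $k=\log_2n+O(1)$ as their main open problem.

We solve the testing problem for all $k$ and $m$. The likelihood ratio is shown to behave as the product of two explicit independent random variables. One comes from the signs of repeated variables, and the other from the sizes of the clusters of solutions. This gives the minimax error up to $o(1)$. For instance, for any $k\to\infty$ and fixed $\delta<1/2$, the number of clauses needed is
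\[
(1+o(1))\,\min\Big\{2\sqrt2\,\Phi^{-1}(1-\delta)\,\frac{4^k\sqrt n}{k}\,,\ 2^kn\log2\Big\}.
\]
The square-root law therefore ends at $k=\frac12\log_2n+\log_2\log n+O(1)$, where it gives way to a sharp transition. We also prove a non-asymptotic version of this rate, optimal in $n$, $k$ and $\delta$ simultaneously. The same analysis answers the question of \cite{LZ26}, and gives the limiting probability of satisfiability down to about half the width reached in \cite{CF08,LZ26}.

Several ideas come from earlier work. Comparing the signs of repeated variables is due to \cite{Ber15}. Identifying a limit by matching second moments is the principle of small subgraph conditioning \cite{RW94,Jan95}, and discarding large clusters from a second moment is an idea of \cite{CZ12}. The picture of clusters as random subcubes is the toy model of \cite{MZ08}. For $n2^{-k}$ of constant order, \cite{LZ26} proved that a planted solution has a Poisson number of free variables, which span a cube of solutions. Lemma~\ref{LEM:cluster} extends this to whole clusters, to several solutions, and to smaller widths.

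The problem and its parameters are set out in Section~\ref{SEC:desc}. The exact risk and the optimal rate are obtained in Section~\ref{SEC:opt}, and efficient tests in Section~\ref{SEC:poly}. Section~\ref{SEC:alt} treats the uniform distribution on satisfiable formulas. The technical lemmas are proved in Appendix~\ref{SEC:app}.

\subsection*{Notations}

Throughout, $2\le k\le n$ and $m\ge1$. Assignments are vectors $x\in\{-1,1\}^n$. A clause is a vector $c\in\{-1,0,1\}^n$ with exactly $k$ nonzero entries. Its literal on variable $i$ is true under $x$ if $c_ix_i=1$, and $x$ satisfies $c$ if some literal is true. A formula is a sequence $\phi=(c_1,\dots,c_m)$ of clauses. We write $\cS$ for the set of its solutions, and $Z=|\cS|$.

Limits are taken as $n\to\infty$, with $k$ and $m$ depending on $n$, and w.h.p.\ means with probability tending to one. We write $X=O_P(t)$ if $\lim_{M\to\infty}\limsup_n\fP(|X|>Mt)=0$. The letter $G$ denotes a standard Gaussian variable and $\Phi$ its distribution function. Logarithms are natural unless a base is shown.

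\section{Problem description}
\label{SEC:desc}

Under $\fPu$ the clauses are independent and uniform. Under $\fP_x$ they are independent and uniform among the clauses satisfied by $x$. The hypotheses are
\[
H_0:\ \phi\sim\fPu,\qquad H_1:\ \phi\sim\fPp=2^{-n}\sum_x\fP_x .
\]
As in \cite{Ber15}, the error of a test $\Psi$ with values in $\{0,1\}$ is $\fPu(\Psi=1)\vee\fPp(\Psi=0)$. Let $R^*$ be the smallest possible error. It is nonincreasing in $m$, and we let $m^*(n,k,\delta)$ be the least $m$ for which $R^*\le\delta$.

Put $p=2^{-k}$, $q=1-p$ and $\theta=p/q$. The results are expressed through four parameters:
\[
\sigma=\frac{km\theta^2}{\sqrt{2n}},\qquad \mu=\Eu[Z]=2^nq^m,\qquad \lambda=np,\qquad\gamma=k\sqrt n\,p .
\]
The first is a signal-to-noise ratio for the signs of the literals. Near the satisfiability threshold, $\lambda$ is approximately the mean number of variables that can be flipped in a planted solution, and $\sigma$ is of order $\gamma$.

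Since $\fP_x$ has density $q^{-m}\one\{x\in\cS\}$ with respect to $\fPu$, the likelihood ratio is $L=Z/\mu$. It follows that
\begin{equation}
\label{EQN:risk}
d_{TV}(\fPu,\fPp)=\Eu(1-L)_+,\qquad \Big|R^*-\max_{0\le u\le1}\Eu\min(1-u,uL)\Big|\le\frac1n .
\end{equation}
Indeed, by the minimax theorem, the maximum is the optimal error of randomized tests. A Neyman--Pearson test needs to be randomized on one formula only, and a formula has probability at most $1/n$ under either hypothesis.

\section{Optimal testing}
\label{SEC:opt}

We first find the asymptotic law of $L$, which determines the optimal error by (\ref{EQN:risk}). We then give bounds valid for every $n$. Unless otherwise stated, $\phi$ has distribution $\fPu$.

\subsection{Likelihood-ratio test}

Let $P',D',N_0,N_1,\dots$ be independent Poisson variables with
\[
\E P'=\E D'=\frac{k^2m^2}{4n},\qquad \E N_j=\mu e^{-\lambda}\frac{(\lambda/2)^j}{j!},
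\]
and define two variables of mean one,
\[
\Lambda=(1+\theta^2)^{P'}(1-\theta^2)^{D'},\qquad W=\frac1\mu\sum_{j\ge0}2^jN_j .
\]

\begin{theorem}
\label{THM:main}
Let $f$ range over the $1$-Lipschitz functions from $[0,\infty)$ to $[0,1]$. As $n\to\infty$,
\[
\sup_{2\le k\le n}\ \sup_{m\ge1}\ \sup_f\ \big|\Eu f(L)-\E f(\Lambda W)\big|\longrightarrow0 .
\]
In particular, uniformly in $k$ and $m$,
\[
d_{TV}(\fPu,\fPp)=\E(1-\Lambda W)_++o(1),\qquad R^*=\max_{0\le u\le1}\E\min(1-u,u\Lambda W)+o(1).
\]
\end{theorem}

The factor $\Lambda$ has an observable counterpart. Let $P$ (resp.\ $D$) be the number of unordered pairs of occurrences of a same variable in $\phi$ with equal (resp.\ opposite) signs, and put
\[
\hL=(1+\theta^2)^P(1-\theta^2)^D .
\]
We write $J$ for a $\Poi(\lambda)$ variable. Then $\E N_j=\mu2^{-j}\fP(J=j)$, and $\var[W]=\E[2^J]/\mu=e^\lambda/\mu$.

\begin{proof}[Proof of Theorem~\ref{THM:main}]
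We use Lemmas~\ref{LEM:signs}, \ref{LEM:logn} and \ref{LEM:cp}, stated below. It suffices to show that every sequence of parameters has a subsequence along which $L$ and $\Lambda W$ have the same limit in law. We may thus assume that $k$, $\sigma$, $\mu$, $\lambda$ and $\fP(2^J\le\mu)$ converge in $[0,\infty]$.

If $\mu\to0$, both $L$ and $W$ vanish with probability at least $1-\mu$. If $\sigma\to\infty$, Lemma~\ref{LEM:signs}(i) gives $d_{TV}\to1$, hence $L\to0$ in probability. It also gives $\Lambda W\to0$, since $\E W=1$. Assume from now on that $\sigma$ is bounded and $\liminf\mu>0$.

If $k$ is constant, then $m=O(\sqrt n)$ and $\log\mu\sim n\log2$, while $\lambda\le n/4$. Thus $\var[W]\to0$, and Lemma~\ref{LEM:signs}(ii) concludes. If $k\to\infty$ and $\mu+\lambda\to\infty$, we apply Lemmas~\ref{LEM:signs}(iii) and \ref{LEM:logn}. In the remaining case $\mu$ and $\lambda$ are bounded. Then $mp=O(n)$, so $\sigma^2=O(k^2p\lambda)\to0$ and $\Lambda\to1$, and Lemma~\ref{LEM:cp} applies.

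The last two formulas follow from (\ref{EQN:risk}).
\end{proof}

The three lemmas are proved in Appendix~\ref{SEC:app}. The first one describes the signs.

\begin{lemma}
\label{LEM:signs}
\begin{enumerate}
\item[(i)] If $\sigma\to\infty$, then in probability $\Lambda\to0$, $\hL\to0$ under $\fPu$, and $\hL\to\infty$ under $\fPp$.
\item[(ii)] If $k$ is constant and $\sigma$ is bounded, then $L=\hL$ w.h.p., and the laws of $(P,D)$ and $(P',D')$ are at total variation distance $o(1)$.
\item[(iii)] If $k\to\infty$ and $\sigma\to\sigma_0<\infty$, then $\Lambda$ and $\hL$ converge in law to $\Lambda_0=e^{\sigma_0G-\sigma_0^2/2}$.
\end{enumerate}
\end{lemma}

The second says that the signs explain all the fluctuations of $Z$, but that a fraction $1-\alpha$ of its mean is carried by clusters too large to appear.

\begin{lemma}
\label{LEM:logn}
Suppose that $k\to\infty$, $\sigma\to\sigma_0<\infty$, $\liminf\mu>0$, $\mu+\lambda\to\infty$ and $\fP(2^J\le\mu)\to\alpha$. Then $W\to\alpha$ and $L-\alpha\hL\to0$ in probability.
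\end{lemma}

The third answers the question of \cite{LZ26}, where the case $\lambda_0=0$ is proved.

\begin{lemma}
\label{LEM:cp}
If $\mu\to\mu_0\in(0,\infty)$ and $\lambda\to\lambda_0<\infty$, then $Z$ and $\mu W$ converge in law to $\sum_{j\ge0}2^jN_j^0$, where the $N_j^0$ are independent Poisson variables with means $\mu_0e^{-\lambda_0}(\lambda_0/2)^j/j!$.
\end{lemma}

In the other main regimes, the theorem takes the following form.

\begin{corollary}
\label{COR:regimes}
\begin{enumerate}
\item[(a)] If $k$ is constant and $m\sim C\sqrt n$, then $L$ converges in law to $(1+\theta^2)^{P_0}(1-\theta^2)^{D_0}$, with $P_0,D_0$ independent $\Poi(k^2C^2/4)$.
\item[(b)] If $k\to\infty$ and $m\le(1-\eps)2^kn\log2$ for a fixed $\eps>0$, then $R^*=\Phi(-\sigma/2)+o(1)$.
\item[(c)] If $k\to\infty$ and $\delta\in(0,1/2)$ is fixed, then
\[
m^*(n,k,\delta)\sim\min\big\{2\sqrt2\,\Phi^{-1}(1-\delta)\,4^k\sqrt n/k,\ 2^kn\log2\big\}.
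\]
\item[(d)] If $\lambda\to\infty$, $\gamma\to\gamma_0<\infty$ and $m=\big[n(2^k-\frac32)+(y+o(1))\sqrt{n2^k}\big]\log2$, then $L$ converges in law to $\Phi(-y)e^{\sigma_0G-\sigma_0^2/2}$, where $\sigma_0=\gamma_0\log2/\sqrt2$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (a) is Lemma~\ref{LEM:signs}(ii). In (b), $\log\mu$ is of order $n$ and $\lambda=o(n)$, so $W\to1$. Along a subsequence where $\sigma\to\infty$, both sides vanish. If $\sigma\to\sigma_0$, the limit $\Lambda_0$ is the likelihood ratio of $\mathcal N(\sigma_0,1)$ against $\mathcal N(0,1)$, a problem whose minimax error is $\Phi(-\sigma_0/2)$. Part (c) follows from (b) and from the fact that $R^*\le\mu\to0$ for $m\ge(1+\eps)2^kn\log2$. In (d) we have $np^2\to0$, and expanding $\log q$ gives $\log_2\mu=\lambda-(y+o(1))\sqrt\lambda$. Lemma~\ref{LEM:logn} then applies with $\alpha=\Phi(-y)$.
\end{proof}

The density $2^k\log2-\frac32\log2$ in (d) is the large-$k$ value of the condensation threshold predicted in \cite{KMRSZ07}. When $\gamma_0=0$, the total variation distance tends to $\Phi(y)$ although $L$ is asymptotically constant. A similar degeneracy occurs for planted stars \cite{NPW26}.

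\subsection{Information-theoretic lower bound and optimal rate}

Theorem~\ref{THM:main} does not resolve error levels that tend to zero with $n$. The next result does, at the price of absolute constants.

\begin{theorem}
\label{THM:rate}
There are absolute constants $c,C>0$ such that, for all $2\le k\le n$ and $0<\delta\le1/4$,
\[
c\,\bar m\le m^*(n,k,\delta)\le C\,\bar m,\qquad \bar m=\min\Big\{\frac{4^k}{k}\sqrt{n\log(1/\delta)},\ 2^kn\Big\}+2^k\log(1/\delta).
\]
\end{theorem}

The proof uses the following second moment computation, which is needed again later. Let $V_x$ be the event that a uniform clause is violated by $x$. Then $\fP(V_x\cap V_y)$ is $p$ times the probability that the support of the clause lies in the set where $x$ and $y$ agree. With $s=\langle x,y\rangle/n$ and $A$ a uniform $k$-subset of the variables,
\begin{equation}
\label{EQN:K}
K(x,y):=\frac{\fP(V_x\cap V_y)-p^2}{q^2}=\theta^2\Big(\E_A\prod_{i\in A}(1+x_iy_i)-1\Big)\le\theta^2\big((1+s)^k-1\big),
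\end{equation}
and $\fPu(x,y\in\cS)=q^{2m}(1+K)^m$. For independent uniform $x,y$, the variable $g=\sqrt n\,s$ satisfies $\E e^{ug}\le e^{u^2/2}$. Writing $e^{bg^2}=\E_Ge^{\sqrt{2b}\,Gg}$, we obtain
\begin{equation}
\label{EQN:subg}
\E e^{ag+bg^2}\le(1-2b)^{-1/2}\exp\Big(\frac{a^2}{2(1-2b)}\Big),\qquad a\in\mathbb R,\quad 0\le b<1/2 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{THM:rate}]
Let $t=\log(1/\delta)$, so that $\log(1/(2\delta))\ge t/2$. Suppose that $\Psi$ has error at most $\delta$. As $L\le q^{-m}$, we have $\delta\ge q^m(1-\delta)\ge e^{-m\theta}/2$, hence $m\ge t/(2\theta)$.

Next, put $\beta=m\theta/n$. The binomial formula gives $(1+s)^k-1\le ks+(2^k-1)s^2$, so that $mK\le\sqrt2\,\sigma g+\beta g^2$. If $\beta\le1/16$, the Cauchy--Schwarz inequality and (\ref{EQN:subg}) give
\[
\frac{(1-\delta)^2}{\delta}\le\Eu L^2=\E(1+K)^m\le\sqrt{8/7}\;e^{8\sigma^2/7}.
\]
Then $e^{8\sigma^2/7}\ge1/(2\delta)$ and $\sigma^2\ge7t/16$. So either $m>n/(16\theta)$ or $m\ge\sqrt{7nt/8}/(k\theta^2)$. Since $p\le\theta\le4p/3$, the lower bound follows.

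For the upper bound, the test $\one\{Z>0\}$ has error at most $\mu$, so $m^*\le2^k(n+t)+1$. Let $r=\lceil2^8\sqrt{nt}/(k\theta^2)\rceil$. If $k^2r\theta^2\le n$, then $m^*\le2r$ by Theorem~\ref{THM:split} below. Otherwise $2^kn\le3r$, because $k^2\theta\le2$. In both cases $m^*=O(\min(r,2^kn)+2^kt)$.
\end{proof}

\section{Polynomial-time testing}
\label{SEC:poly}

Evaluating $L$ means counting solutions. The two tests of this section need only the numbers of positive and negative occurrences of each variable, and take $O(km+n)$ arithmetic operations.

\subsection{Variable coupling tests}

The coupling test of \cite{Ber15} uses one literal per clause and two occurrences per variable. Using all pairs of occurrences, weighted as in $\hL$, attains the optimal error and not only the optimal rate.

\begin{theorem}
\label{THM:cou}
Fix $u\in(0,1)$ and let $\Psi_u=\one\{u\hL>1-u\}$. If $\sigma\to\infty$, or if $(\log_2\mu-\lambda)/\sqrt{1+\lambda}\to+\infty$, then $\Psi_u$ minimizes
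\[
(1-u)\,\fPu(\Psi=1)+u\,\fPp(\Psi=0)
\]
over all tests, up to $o(1)$. If $2^k=o(k\sqrt n)$, this holds uniformly in $m$.
\end{theorem}

\begin{proof}
We pass to subsequences as before. If $\sigma\to\infty$, both errors of $\Psi_u$ vanish by Lemma~\ref{LEM:signs}(i). Otherwise $\mu\to\infty$, and $\fP(2^J\le\mu)\to1$ by Chebyshev's inequality. By Lemmas~\ref{LEM:signs} and \ref{LEM:logn}, $L-\hL\to0$ in probability and $L$ has a limit law of mean one. Thus $L$ is uniformly integrable.

The optimal test is $\one\{uL>1-u\}$. The excess cost of $\Psi_u$ is the expectation of $|uL-(1-u)|$ on the event where the two tests differ. It is at most $\Eu\min(|L-\hL|,L+1)$, which tends to zero.

Finally, if $\gamma\to\infty$ and $\sigma$ is bounded, then $m\theta/n\le\sqrt2\,\sigma/\gamma\to0$. Hence $\log_2\mu\sim n$ while $\lambda\le n/4$, and the second condition holds.
\end{proof}

For exponentially small errors, we split the sample and limit the influence of each variable. Given $2r$ clauses, let $d=kr/n$, $b=4\sqrt{1+d}$ and $S=c_1+\dots+c_r$. Let $v_i=[S_i]_b$, where $[\cdot]_b$ is the projection onto $[-b,b]$. Define
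\[
\Psi_{\sf SPL}=\one\Big\{\sum_{j=r+1}^{2r}\langle c_j,v\rangle>rkd\theta^2/8\Big\}.
\]

\begin{theorem}
\label{THM:split}
If $k^2r\theta^2\le n$, the error of $\Psi_{\sf SPL}$ is at most $2\exp(-2^{-14}k^2r^2\theta^4/n)$.
\end{theorem}

\begin{proof}
The assumption reads $kd\theta^2\le1$. By symmetry we may take the planted assignment to be $x=(1,\dots,1)$. Under $\fP_x$, an occurrence of variable $i$ is positive with probability $(1+\theta)/2$. We view it as forced to be positive with probability $\theta$, and as a fair sign otherwise. Then $S_i=S'+B$, where the number $B$ of forced occurrences is binomial with mean $d\theta$. Given $B$, the variable $S'$ is symmetric with variance at most $d$, so $|S'|\le b/2$ with conditional probability at least $3/4$. Using $\E B^2\le d\theta(1+d\theta)\le d\theta b/2$, we get
\[
\E_xv_i=\E\big([S'+B]_b-[S']_b\big)\ge\frac34\,\E\min(B,b/2)\ge\frac34\,\E\Big(B-\frac{B^2}{2b}\Big)\ge\frac{d\theta}2 .
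\]
Changing one clause changes $\langle v,x\rangle$ by at most $2k$. By the bounded differences inequality, $\langle v,x\rangle\ge nd\theta/4$ except with probability $e^{-r\theta^2/32}$. Note that $r\theta^2\ge k^2r^2\theta^4/n$.

Now condition on $v$, which always satisfies $|v|^2\le\min(nb^2,bkr)\le32kr$. Let $u=\theta^2/1024$, so that $ub\le1$. For a uniform clause $c$, Maclaurin's inequality gives
\[
\E e^{\pm u\langle c,v\rangle}\le\Big(\frac1n\sum_i\cosh(uv_i)\Big)^k\le e^{32kdu^2}\le1+48kdu^2 .
\]
We also have $\E[e^{-u\langle c,v\rangle}\mid V_x]\ge1+uk\langle v,x\rangle/n$. When $\langle v,x\rangle\ge nd\theta/4$, it follows that
\[
\E_xe^{-u\langle c,v\rangle}=\frac{\E e^{-u\langle c,v\rangle}-p\,\E[e^{-u\langle c,v\rangle}\mid V_x]}{q}\le1+64kdu^2-\frac{ukd\theta^2}{4} .
\]
By Markov's inequality, both conditional errors are at most $\exp\{rkd(64u^2-u\theta^2/8)\}$, which equals $\exp(-2^{-14}k^2r^2\theta^4/n)$.
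\end{proof}

\subsection{Hardness for low-degree statistics}

When $\gamma\to0$, the optimal rate $2^kn$ is smaller than the rate $4^k\sqrt n/k$ of the coupling test. We do not prove that every polynomial-time test suffers this loss. We prove it for statistics of low degree in the samples, a restricted model studied in \cite{BBHLS21}.

\begin{theorem}
\label{THM:ld}
Let $f$ be a sum of functions that each depend on at most $n/k^2$ clauses. Then
\[
\big(\E_{\rm planted}f-\Eu f\big)^2\le\var_{\rm unif}[f]\,\sum_{j\ge2}\Big(\frac{2e\sigma}{\sqrt j}\Big)^j .
\]
In particular, if $m=o(4^k\sqrt n/k)$, the two means differ by $o(1)$ standard deviations.
\end{theorem}

\begin{proof}
Write $L=2^{-n}\sum_x\prod_j(1+\chi_x(c_j))$, where $\chi_x=(p-\one_{V_x})/q$ is centered and $\E\chi_x\chi_y=K(x,y)$. Expanding the product, the projection of $L-1$ on the space of such functions $f$ has squared norm $\sum_{1\le j\le n/k^2}\binom mj\E K^j$, for independent uniform $x,y$.

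By (\ref{EQN:K}), $K$ is a centered polynomial in the signs $x_iy_i$. The squares of its coefficients of degree $l\ge1$ sum to $\theta^4\binom kl^2/\binom nl\le\theta^4\binom kl(k/n)^l$. The hypercontractive inequality $\|h\|_j^2\le\sum_I(j-1)^{|I|}\hat h(I)^2$ \cite[Chapters 9 and 10]{ODo14} gives
\begin{equation}
\label{EQN:hyper}
\|K\|_j^2\le\theta^4\big(e^{(j-1)k^2/n}-1\big),\qquad j\ge2 .
\end{equation}
For $2\le j\le n/k^2$, this yields $m\|K\|_j\le2\sigma\sqrt j$. We conclude with $\binom mj\le(em/j)^j$ and the Cauchy--Schwarz inequality.
\end{proof}

\section{An alternative planting distribution}
\label{SEC:alt}

A second alternative considered in \cite{Ber15} is $\fP_{\SAT}=\fPu(\,\cdot\mid Z>0)$. Its total variation distance to $\fPu$ is $\fPu(Z=0)$. We can compute this probability whenever $\gamma\to0$.

\begin{theorem}
\label{THM:sat}
If $k-\frac12\log_2n-\log_2\log n\to+\infty$, then uniformly in $m$,
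\[
d_{TV}(\fPu,\fP_{\SAT})=\fPu(Z=0)=\exp\big(-\mu e^{-\lambda/2}\big)+o(1).
\]
In particular, for $m=n\big(2^k\log2-\frac{1+\log2}2\big)+(y+o(1))2^k$, the probability of satisfiability tends to $1-\exp(-e^{-y})$.
\end{theorem}

\begin{proof}
The assumption is equivalent to $\gamma\to0$. When $\mu e^{-\lambda/2}$ has a positive finite limit, the formula is Lemma~\ref{LEM:sat} below. Adding a clause multiplies this quantity by $q\to1$, so every positive finite limit is attained by some sequence $m$. The limits $0$ and $\infty$ then follow from the monotonicity of $\fPu(Z=0)$ in $m$. For the stated $m$, expanding $\log q$ and using $np^2\to0$ gives $\log\mu-\lambda/2\to-y$.
\end{proof}

\begin{lemma}
\label{LEM:sat}
If $\gamma\to0$ and $\mu e^{-\lambda/2}\to\kappa\in(0,\infty)$, then $\fPu(Z=0)\to e^{-\kappa}$.
\end{lemma}

The center of this window agrees with the large-$k$ expansion of the threshold for constant $k$ \cite{CP16}. When $\gamma\to0$ and $\lambda\to\infty$, a comparison with Corollary~\ref{COR:regimes}(d) shows that $\fPp$ becomes detectable $(\log2-\frac12+o(1))n$ clauses before $\fP_{\SAT}$ does. This gap is much wider than either window.

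\appendix

\section{Proofs of technical results}
\label{SEC:app}

We refer to the following two sets of conditions:
\begin{align}
&k\to\infty,\qquad\sigma\to\sigma_0<\infty,\qquad mp=O(n);\tag{A}\label{A}\\
&\gamma=O(1),\qquad|\log\mu|=O(1+\lambda).\tag{C}\label{C}
\end{align}
Under (\ref{C}) we have $k\to\infty$, $np^2\to0$ and $\lambda=o(\sqrt n)$. From $\mu=2^nq^m$ we also get
\begin{equation}
\label{EQN:mp}
mp=n\log2+O(1+\lambda),\qquad\sigma\sim\gamma\log2/\sqrt2 .
\end{equation}

\subsection{Signs of repeated variables}

Let $Q=P-D=\sum_{j<l}\langle c_j,c_l\rangle$, $T=P+D$ and $\bar T=\binom m2k^2/n$. Then $\theta^4\bar T=\sigma^2(1-1/m)$, and $m\to\infty$ whenever $\sigma$ is bounded away from zero. Moreover,
\begin{equation}
\label{EQN:logL}
\log\hL=Q\operatorname{artanh}(\theta^2)+\tfrac12T\log(1-\theta^4).
\end{equation}
Under both hypotheses the supports of the clauses are independent and uniform. Thus $T$ is a sum of pairwise independent hypergeometric variables, with $\E T=\bar T$ and $\var[T]\le\bar T$.

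A uniform clause satisfies $\E\langle c,v\rangle^2=k|v|^2/n$ for every vector $v$. Under $\fPu$ this gives $\E Q=0$ and $\var[Q]=\bar T$. Under $\fP_x$, a clause has mean $\bar c=(k\theta/n)x$ and density at most $4/3$ with respect to a uniform one. Hence $\E_xQ=\theta^2\bar T$ and $\E_x\langle c,\bar c\rangle^2=O(k^3\theta^2/n^2)$. Finally, for i.i.d.\ variables $\omega_j$ and a symmetric kernel $H$, expanding the variance gives
\begin{equation}
\label{EQN:ustat}
\var\Big[\sum_{j<l\le m}H(\omega_j,\omega_l)\Big]\le m^2\,\E H^2+m^3\,\E\big[\E(H\mid\omega_1)^2\big].
\end{equation}

\begin{proof}[Proof of Lemma~\ref{LEM:signs}]
(i) Under $\fPu$, Chebyshev's inequality and (\ref{EQN:logL}) give $\log\hL\le O_P(\sigma)-(\frac12+o_P(1))\sigma^2$. The same computation applies to $\Lambda$. Under $\fP_x$, (\ref{EQN:ustat}) gives
\[
\var[Q]/(\theta^2\bar T)^2=O\big(\sigma^{-2}+(\sigma\sqrt n)^{-1}\big)\to0 .
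\]
Therefore $\log\hL\ge\big(1-\frac1{2(1-\theta^4)}+o_P(1)\big)\sigma^2\to\infty$.

(ii) Here $m=O(\sqrt n)$. With probability $1-O(m^3/n^2)$, no two clauses share two variables and no clause meets two others. The formula then splits into single clauses and pairs of clauses, on disjoint sets of variables. A pair is satisfied by a fraction $1-2p+2p^2=q^2(1+\theta^2)$ of the assignments if the shared variable has equal signs, and by a fraction $1-2p=q^2(1-\theta^2)$ otherwise. Hence $L=\hL$.

The events that two given clauses meet are pairwise independent, and each is independent of the family of those involving neither clause. By the Chen--Stein bound \cite[Theorem 1]{AGG89}, the number of such events is within $O(m^3/n^2)$ in total variation of a Poisson variable of the same mean, $k^2m^2/(2n)+o(1)$. Given the supports, the relative signs in the pairs are independent and fair. Poisson thinning gives the claim.

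(iii) If $\sigma_0=0$, Chebyshev's inequality suffices. Let $\sigma_0>0$, so that $\bar T\to\infty$. For $\Lambda$, apply the central limit theorem to $P'$ and $D'$. For $\hL$, by (\ref{EQN:logL}) it is enough to show that $Q/\sqrt{\bar T}$ converges in law to $G$.

The variables $X_l=\langle c_l,c_1+\dots+c_{l-1}\rangle$ are martingale differences with sum $Q$. If $Q_l$ is the statistic $Q$ of the first $l$ clauses, their conditional variances sum to
\[
\frac kn\sum_{l<m}(kl+2Q_l)=\bar T+O_P\Big(\frac{km}n\sqrt{\bar T}\Big)=\bar T\big(1+O_P(n^{-1/2})\big).
\]
Given the supports, $X_l$ is a sum of $T_l$ independent fair signs, where $T_l$ has mean and variance at most $mk^2/n$. Thus $\sum_l\E X_l^4\le3\sum_l\E T_l^2=O(\bar T+\bar T^2/m)=o(\bar T^2)$. These are the variance and Lyapunov conditions of the martingale central limit theorem \cite[Corollary 3.1]{HH80}.
\end{proof}

Under $\fP_x$, give a clause the \emph{label} $i$ if its only true literal is on variable $i$, and the label $0$ if it has at least two true literals.

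\begin{lemma}
\label{LEM:couple}
Under (\ref{A}), one can couple $\phi\sim\fP_x$ with $\phi^0\sim\fPu$ so that $\phi^0$ is independent of the labels of $\phi$, and $\hL(\phi)/\hL(\phi^0)\to e^{\sigma_0^2}$ in probability.
\end{lemma}

\begin{proof}
Draw the labels and $\phi^0$ independently. Put $c_j=c_j^0$ if the $j$th label is $0$ and $c_j^0$ has at least two true literals. Otherwise draw $c_j$ afresh, uniformly among the clauses with the required label. Then $\phi\sim\fP_x$ and $\fP(c_j\ne c_j^0)=O(kp)$.

Apply (\ref{EQN:ustat}) to $\omega_j=(c_j,c^0_j)$ and $H=\langle c_1,c_2\rangle-\langle c_1^0,c_2^0\rangle$. We have $\E(H\mid\omega_1)=\langle c_1,\bar c\rangle$ and $\E(H^2\mid\omega_1)=O(k^2/n)$. As $H=0$ unless one of the two clauses was changed, $\E H^2=O(kp\cdot k^2/n)$. Using $mp=O(n)$, we find that $Q(\phi)-Q(\phi^0)$ has mean $\theta^2\bar T$ and variance $O(kp\bar T)$. Hence $\theta^2(Q(\phi)-Q(\phi^0))\to\sigma_0^2$ in probability. Also $\theta^4(T(\phi)-T(\phi^0))=O_P(\theta^2)$, and (\ref{EQN:logL}) concludes.
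\end{proof}

\subsection{Distant solutions}

Two assignments are \emph{near} if their Hamming distance is at most $n/100$. The \emph{cluster} $\cC(x)$ is the set of solutions near $x$. For a tuple $\bx=(x_1,\dots,x_r)$ of assignments, let $s_{ab}=\langle x_a,x_b\rangle/n$. We call $\bx$ \emph{spread} if no two of its entries are near, and \emph{central} if $|s_{ab}|\le n^{-1/5}$ for all $a\ne b$. Put
\[
w(\bx)=q^{-rm}\,\fPu(x_1,\dots,x_r\in\cS),\qquad\fP_\bx=\fPu(\,\cdot\mid x_1,\dots,x_r\in\cS).
\]
The clauses remain i.i.d.\ under $\fP_\bx$. From now on $r$ is fixed, and implied constants may depend on it.

\begin{lemma}
\label{LEM:tuples}
Let $\bx$ be uniform. Assume either (i) $r=2$ and (\ref{A}), or (ii) (\ref{C}) and $\gamma\to0$. Then
\[
\E[w;\ \bx\text{ spread but not central}]=O\big(e^{-n^{3/5}/4}\big).
\]
Moreover, $\E[w;\ \bx\text{ central}]$ is at most $e^{\sigma_0^2}+o(1)$ in case (i), and tends to $1$ in case (ii).
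\end{lemma}

\begin{proof}
Write $w=(1+\eta)^m$ and $K_{ab}=K(x_a,x_b)$. We apply the Bonferroni inequalities to the events $V_{x_a}$, and to $r$ independent events of probability $p$. This gives
\begin{equation}
\label{EQN:bonf}
-\sum_{a<b<c}\fP(V_{x_a}\cap V_{x_b}\cap V_{x_c})\le q^r\eta-q^2\sum_{a<b}K_{ab}\le\binom r3p^3 .
\end{equation}
In both cases $\binom r3mp^3\to0$. For $-1\le s\le0.98$, Taylor's formula gives $(1+s)^k-1\le ks+k^2(1.98)^ks^2$, and $m\theta^2k^2(1.98)^k=o(n)$. By (\ref{EQN:K}), there is a sequence $\eps_n\to0$ such that on spread tuples, with $g_{ab}=\sqrt n\,s_{ab}$,
\[
w\le\bar w:=\exp\Big(\eps_n+\sum_{a<b}\big(\sqrt2\,q^{2-r}\sigma g_{ab}+\eps_ng_{ab}^2\big)\Big).
\]
By H\"older's inequality and (\ref{EQN:subg}), $\E\bar w^2=O(1)$. A tuple fails to be central with probability $O(e^{-n^{3/5}/2})$, so the first claim follows from the Cauchy--Schwarz inequality. In case (i), the central limit theorem and uniform integrability give $\E\bar w\to\E e^{\sqrt2\sigma_0G}=e^{\sigma_0^2}$.

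In case (ii), each probability on the left of (\ref{EQN:bonf}) has mean $p^3$ over $\bx$. By (\ref{EQN:hyper}), $m^2\E K_{ab}^2=O(\gamma^2e^{k^2/n})$. This is $O(\gamma^2)$ if $k\le\sqrt n$, and $O(k^4(e/4)^k)$ otherwise, so it tends to zero. Thus $m\E|\eta|\to0$ and $w\to1$ in probability. Domination by $\bar w$ on central tuples completes the proof.
\end{proof}

\subsection{Clusters}

\begin{lemma}
\label{LEM:shell}
Suppose $k\to\infty$ and $mp\ge0.55n$. Uniformly over central $\bx$, the expected number under $\fP_\bx$ of solutions whose distance to $x_a$ lies in $(n/k^2,n/100]$ is $O(e^{-\sqrt n/5})$.
\end{lemma}

\begin{proof}
Let $y$ be at such a distance $h$ from $x_a$. It agrees with each other $x_b$ on at most $0.52n$ variables. Under $\fP_\bx$, a clause is therefore violated by $y$ with probability at least
\[
p\big(1-e^{-kh/n}-r\,0.52^k\big)\ge0.6\,p\min(kh/n,1).
\]
So $y\in\cS$ with probability at most $e^{-0.3\min(kh,n)}$. On the other hand,
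\[
\log\binom nh\le h\log(en/h)\le\min\{h\log(ek^2),\,0.06n\}\le0.1\min(kh,n).
\]
We sum over $h$, noting that $kh\ge\max(k,n/k)\ge\sqrt n$.
\end{proof}

The next lemma is the main estimate. We write $\cC_a=\cC(x_a)$.

\begin{lemma}
\label{LEM:cluster}
Assume (\ref{C}). There are random variables $F_1,\dots,F_r$ such that the following holds under $\fP_\bx$, uniformly over central $\bx$.
\begin{enumerate}
\item[(a)] The law of $(F_1,\dots,F_r)$ is within $o(1)$ of $\Poi(\lambda)^{\otimes r}$ in total variation. If $r=1$, then $F_1$ is a function of the labels.
\item[(b)] $\log_2|\cC_a|=F_a+O_P(1)$. If $\lambda$ is bounded, then w.h.p.\ $\cC_a$ is a subcube of dimension $F_a$.
\item[(c)] If $\gamma\to0$, then $\E_\bx\prod_a|\cC_a|^{-1}\sim e^{-r\lambda/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\bar p=p$ if $k\le n^{1/5}$, and $\bar p=0.6^k$ otherwise. Put $\tau=k^2\bar p(1+\lambda)$. Then $\tau=\gamma^2+o(1)$ is bounded, and $\tau\to0$ if $\lambda$ is bounded. We will use the following fact.
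\begin{itemize}
\item[$(*)$] If $k-2$ variables are drawn without replacement from at least $n-2$, they all fall in a given set of size at most $n/2+n^{4/5}$ with probability $O(\bar p)$.
\end{itemize}

\medskip\noindent\textbf{Types of clauses.}
A clause has \emph{type} $(a,i)$ if its only true literal under $x_a$ is on variable $i$, and it has at least two true literals under each other $x_b$. These types are disjoint. The other clauses satisfied by all of $x_1,\dots,x_r$ have type $0$. Given their types, the clauses of $\phi$ are independent and uniform within their types.

A uniform clause has its only true literal under $x_a$ on $i$ with probability $kp/n$. Its $k-1$ other variables are then uniform, and those on which $x_a$ and $x_b$ differ carry literals that are true under $x_b$. By $(*)$, the clause has type $(a,i)$ with conditional probability $1-O(k\bar p)$. This has two consequences. First, the $k-1$ other variables of a clause of type $(a,i)$ have a law of density at most $2$ with respect to the uniform law. Second, by (\ref{EQN:mp}), the number $d_{a,i}$ of clauses of type $(a,i)$ has mean
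\[
\nu_{a,i}=\frac{mkp}n\big(1+O(k\bar p)\big)=k\log2+O(k^2\bar p+k/n)
\]
under $\fP_\bx$. In particular,
\begin{equation}
\label{EQN:nu}
e^{-\nu_{a,i}}=O(p),\qquad\lambda_a:=\sum_ie^{-\nu_{a,i}}=\lambda+O(\tau).
\end{equation}
Define $U_a=\{i:d_{a,i}=0\}$, $F_a=|U_a|$ and $F=\sum_aF_a$. For $r=1$, the types are the labels.

\medskip\noindent\textbf{Poisson approximation.}
Let $d=(d_{a,i})$, $|d|=\sum d_{a,i}$ and $\nu=\sum\nu_{a,i}=o(m)$. Let $\Pi_1$ be the product of the laws $\Poi(\nu_{a,i})$. The multinomial law of $d$ under $\fP_\bx$ has density
\[
\psi(d)=\frac{\fP(\Poi(m-\nu)=m-|d|)}{\fP(\Poi(m)=m)}
\]
with respect to $\Pi_1$. By Stirling's formula, $\psi\le1+o(1)$ everywhere, and $\psi\to1$ when $|d|-\nu=o(\sqrt m)$.

For $\zeta\in\{1,1/2\}$, let $\Pi_\zeta$ and $\fP^\zeta$ be the probability measures proportional to $\zeta^F\Pi_1$ and $\zeta^F\fP_\bx$. Under $\Pi_\zeta$ the $d_{a,i}$ are still independent, and the probabilities of their positive values are multiplied by a factor $1+O(p)$. Since $m$ is of order $n/p$, it follows that under $\Pi_\zeta$,
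\[
|d|-\nu=O(nkp)+O_P(\sqrt{nk})=o_P(\sqrt m).
\]
So $\psi\to1$ in $L^1(\Pi_\zeta)$. Therefore the law of $d$ under $\fP^\zeta$ is within $o(1)$ of $\Pi_\zeta$ in total variation, and
\begin{equation}
\label{EQN:tilt}
\E_\bx2^{-F}\sim\prod_{a,i}\big(1-\tfrac12e^{-\nu_{a,i}}\big)=e^{-r\lambda/2+O(\tau)}.
\end{equation}

Under $\Pi_1$ the $F_a$ are independent, and each is a sum of independent indicators. By Le Cam's inequality, its law is within $\sum_ie^{-2\nu_{a,i}}=O(np^2)$ of $\Poi(\lambda_a)$. The Hellinger bound shows that $\Poi(\lambda_a)$ is within $|\sqrt{\lambda_a}-\sqrt\lambda|$ of $\Poi(\lambda)$. This tends to zero by (\ref{EQN:nu}), whether $\lambda$ is bounded or tends to infinity. Part (a) follows.

\medskip\noindent\textbf{Upper bound on the cluster.}
Let $Y_a$ count the solutions obtained from $x_a$ by flipping a set $A\not\subset U_a$ with $|A|\le n/k^2$. Write $I=A\setminus U_a$ and $l=|I|$. For such a flip to give a solution, each clause of type $(a,i)$ with $i\in I$ must contain a second variable of $A$. Given the types, these events are independent, and each has probability at most
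\[
2k|A|/n\le\eta_l:=\min\{2k(F_a+l)/n,\ 2/k\}.
\]
The law of $\phi$ given $d$ does not depend on $\zeta$. Summing over the choices of $A\cap U_a$, we get
\[
\E[Y_a\mid d]\le2^{F_a}H_a(d),\qquad H_a(d)=\sum_{\emptyset\ne I\subset U_a^c}\ \prod_{i\in I}\eta_{|I|}^{\,d_{a,i}} .
\]
Under $\Pi_\zeta$ and given $U_a$, the $d_{a,i}$ with $i\notin U_a$ are independent Poisson variables conditioned to be positive. As $\nu_{a,i}\eta_l=O(1)$, each factor has conditional mean
\[
\frac{e^{\nu_{a,i}\eta_l}-1}{e^{\nu_{a,i}}-1}=O(pk\eta_l).
\]
So, for some deterministic $\eps=O(k^2p)$, and using $(F_a+l)^l\le2^l(F_a^l+l^l)$,
\[
\E_{\Pi_\zeta}[H_a\mid U_a]\le\sum_{l\ge1}\frac{\big(\eps(F_a+l)\big)^l}{l!}\le e^{2\eps F_a}-1+\sum_{l\ge1}(2e\eps)^l .
\]
Since $\E_{\Pi_\zeta}F_a=O(\lambda)$, we obtain $H_a=O_P(\tau)$ under $\Pi_\zeta$, and hence under $\fP^\zeta$. By Markov's inequality, $2^{-F_a}Y_a=O_P(\tau)$ under $\fP^\zeta$.

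By (\ref{EQN:tilt}), the density of $\fP^\zeta$ with respect to $\fP_\bx$ is at most $e^{o(\sqrt n)}$. Lemma~\ref{LEM:shell} then shows that w.h.p.\ under $\fP^\zeta$, all of $\cC_a$ lies within distance $n/k^2$ of $x_a$. We conclude that
\begin{equation}
\label{EQN:up}
|\cC_a|\le2^{F_a}\big(1+O_P(\tau)\big)\qquad\text{under }\fP^1=\fP_\bx\text{ and under }\fP^{1/2}.
\end{equation}

\medskip\noindent\textbf{Lower bound on the cluster.}
For a large constant $M$, let $\cE_M$ be the event that $|d|\le rkn$ and $F_a\le M\lambda$ for all $a$. As $|d|$ is binomial with mean $(\log2+o(1))rkn$, the first condition fails with probability $e^{-\Omega(n)}$. The bound on $\psi$ gives $\E_\bx[e^{F_a}-1]\le2(e^{C\lambda}-1)$ for a constant $C$. For $M\ge C+r$, Markov's inequality and convexity give
\[
e^{r\lambda}\,\fP_\bx(F_a>M\lambda)\le2\,\frac{e^{(C+r)\lambda}-1}{e^{M\lambda}-1}\le\frac{2(C+r)}M .
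\]
Hence
\begin{equation}
\label{EQN:EM}
\fP_\bx(\cE_M^c)\le e^{-r\lambda}\big(O(1/M)+o(1)\big).
\end{equation}

Call a clause \emph{$a$-bad} if all its true literals under $x_a$ are on variables of $U_a$. Let $B_a$ be the number of such clauses, and $B=\sum_aB_a$. For each $a$-bad clause, remove from $U_a$ one variable carrying a true literal of that clause. Any subset of the remaining variables can be flipped. So on $\cE_M$, the cluster $\cC_a$ contains a subcube of dimension at least $F_a-B_a$.

We bound the mean of $B_a$ given the types, on $\cE_M$, where $kF_a/n\to0$ and $F_a=o(\sqrt n)$.
\begin{itemize}
\item A clause of type $(a,i)$ is not $a$-bad, since $i\notin U_a$.
\item Type $0$ has probability $1-o(1)$ for a uniform clause. A clause of type $0$ is thus $a$-bad with at least two true literals with probability at most $2p\sum_{l\ge2}\binom kl(F_a/n)^l=O(pk^2F_a^2/n^2)$. It is $a$-bad with one true literal with probability at most $F_a\cdot(kp/n)\cdot O(k\bar p)$. There are at most $m=O(n/p)$ such clauses.
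\item Let a clause of type $(b,i)$, with $b\ne a$, be $a$-bad. Each of its $k-1$ other variables lies in $U_a$ or in the set where $x_a$ and $x_b$ agree. At least one of them lies in $U_a$, because two literals are true under $x_a$. By $(*)$, this has probability $O(k\bar pF_a/n)$. There are at most $rkn$ such clauses.
\end{itemize}
The total is $O(k^2F_a^2/n+k^2\bar pF_a)=O(M^2\tau)$. Given the types, $B$ is a sum of independent variables with values in $\{0,\dots,r\}$. Therefore, on $\cE_M$,
\begin{equation}
\label{EQN:bad}
\E[B\mid d]=O(M^2\tau),\qquad\E[2^B\mid d]\le e^{O(M^2\tau)}.
\end{equation}

\medskip\noindent\textbf{Conclusion.}
By (\ref{EQN:EM}) and (\ref{EQN:bad}), $B=O_P(\tau)$. Together with (\ref{EQN:up}), this proves the first claim of (b). If $\lambda$ is bounded, then $\tau\to0$ and $F_a=O_P(1)$. So w.h.p.\ $B=0$ and $|\cC_a|<2^{F_a}+1$, which proves the second claim.

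In (c) we have $\tau\to0$. By (\ref{EQN:tilt}) and (\ref{EQN:up}),
\[
\E_\bx\prod_a|\cC_a|^{-1}=\E_\bx[2^{-F}]\;\E_{\fP^{1/2}}\prod_a\frac{2^{F_a}}{|\cC_a|}\ge(1-o(1))e^{-r\lambda/2}.
\]
By (\ref{EQN:tilt}), (\ref{EQN:EM}) and (\ref{EQN:bad}),
\[
\E_\bx\prod_a|\cC_a|^{-1}\le\E_\bx[2^{B-F};\cE_M]+\fP_\bx(\cE_M^c)\le\big(1+o(1)+O(1/M)\big)e^{-r\lambda/2}.
\]
Letting $M\to\infty$ proves (c).
\end{proof}

\subsection{Proof of Lemma~\ref{LEM:logn}}

Since $\mu$ is bounded away from zero, (\ref{A}) holds. Since $\mu+\lambda\to\infty$, we have $|J-\log_2\mu|\to\infty$ in probability. Thus $Y=2^J/\mu$ converges in law to a variable equal to $0$ with probability $\alpha$, and to $\infty$ otherwise. For $u>0$,
\[
-\log\E e^{-uW}=\E\,\frac{1-e^{-uY}}Y\to u\alpha,
\]
which shows that $W\to\alpha$.

Given $\eps>0$, call a solution $x$ \emph{light} if $|\cC(x)|\le\eps\mu$, and \emph{heavy} if $|\cC(x)|\ge\mu/\eps$. We claim that the following holds if $\eps\to0$ slowly enough.
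\begin{enumerate}
\item Under $\fP_x$, the solution $x$ is light with probability $\alpha+o(1)$, and heavy with probability $1-\alpha+o(1)$. Up to an event of probability $o(1)$, being light is determined by the labels.
\item Uniformly over central pairs, $\fP_{(x,y)}(x\text{ and }y\text{ are light})\le\alpha^2+o(1)$.
\end{enumerate}
By passing to a subsequence, it suffices to treat two cases.

\medskip\noindent\textbf{Case $\log\mu<3\lambda$.}
Here $mp\sim n\log2$, so $\gamma=O(\sigma)$ and (\ref{C}) holds. Choose $\eps\to0$ such that $|J-\log_2\mu|>2\log_2(1/\eps)$ w.h.p. By Lemma~\ref{LEM:cluster}(a) and (b), w.h.p.\ $x_a$ is light if $2^{F_a}\le\mu$ and heavy otherwise. The two claims follow from Lemma~\ref{LEM:cluster}(a), with $r=1$ and $r=2$.

\medskip\noindent\textbf{Case $\log\mu\ge3\lambda$.}
Here $\mu\to\infty$ and $\E Y=e^\lambda/\mu\to0$, so $\alpha=1$. It is enough to prove that $\E_x|\cC(x)|=o(\mu)$. Let $\ell=n^{-1}\log\mu$. If $\ell\ge0.1$, this holds because $|\cC(x)|\le(100e)^{n/100}\le e^{0.06n}$.

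Otherwise $m\theta/n\ge\log2-\ell\ge0.59$, and Lemma~\ref{LEM:shell} deals with the distances above $n/k^2$. An assignment at distance $h\le n/k^2$ from $x$ is a solution with probability at most
\[
\exp\{-m\theta(1-e^{-kh/n})\}\le\exp\{-(\log2-\ell)(k-\tfrac12)h\}.
\]
Summing with $\binom nh\le n^h/h!$ bounds the expected number of these solutions by $\exp(\sqrt2\,\lambda e^{k\ell})$. This is $o(\mu)$, because
\[
\lambda e^{k\ell}\le\lambda+\lambda k\ell e^{k/10}\le\big(\tfrac13+kpe^{k/10}\big)\log\mu=\big(\tfrac13+o(1)\big)\log\mu .
\]

\medskip\noindent\textbf{Light solutions.}
Let $L'$ be the number of light solutions divided by $\mu$. Under $\fPu$, a heavy solution exists with probability at most $\fPu(Z\ge\mu/\eps)\le\eps$. By claim 1, the expected number of solutions that are neither light nor heavy is $o(\mu)$. Hence $L-L'\to0$ in probability.

Near pairs contribute at most $\eps$ to $\Eu L'^2$, by the definition of a light solution. Claim 2 and Lemma~\ref{LEM:tuples} control the other pairs, so that
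\[
\Eu L'^2\le\alpha^2e^{\sigma_0^2}+o(1).
\]
Fix $M>0$. The statistic $\hL$ is unchanged when a variable is negated throughout the formula. By claim 1 and Lemmas~\ref{LEM:couple} and \ref{LEM:signs}(iii),
\[
\Eu[L'(\hL\wedge M)]=\E_x[\one\{x\text{ light}\}(\hL\wedge M)]\to\alpha\,\E[(e^{\sigma_0^2}\Lambda_0)\wedge M].
\]
We also have $\Eu(\hL\wedge M)^2\to\E(\Lambda_0\wedge M)^2\le e^{\sigma_0^2}$. Expanding the square,
\[
\limsup_n\Eu\big(L'-\alpha(\hL\wedge M)\big)^2\le2\alpha^2\big(e^{\sigma_0^2}-\E[(e^{\sigma_0^2}\Lambda_0)\wedge M]\big).
\]
The right side vanishes as $M\to\infty$. As $\hL$ is tight, $L'-\alpha\hL\to0$ in probability. \qed

\subsection{Proofs of Lemmas~\ref{LEM:cp} and \ref{LEM:sat}}

In both lemmas, (\ref{C}) holds and $\gamma\to0$. Attach independent uniform marks in $[0,1]$ to the assignments. Call a solution $x$ a \emph{leader} if it has the smallest mark in $\cC(x)$. Two distinct leaders are never near, and the clusters of a central tuple are disjoint. By Lemma~\ref{LEM:tuples}, for any sets of integers $I_1,\dots,I_r$, the expected number of ordered $r$-tuples of distinct leaders with $|\cC(x_a)|\in I_a$ for all $a$ is
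\begin{equation}
\label{EQN:leaders}
\mu^r\Big\{\E\Big[w(\bx)\,\E_\bx\prod_a\frac{\one\{|\cC_a|\in I_a\}}{|\cC_a|};\ \bx\text{ central}\Big]+O\big(e^{-n^{3/5}/4}\big)\Big\},
\end{equation}
and $\E[w;\ \bx\text{ central}]\to1$.

\begin{proof}[Proof of Lemma~\ref{LEM:cp}]
Let $N_j'$ be the number of leaders with $|\cC(x)|=2^j$. Take $I_a=\{2^{j_a}\}$ in (\ref{EQN:leaders}). By Lemma~\ref{LEM:cluster}(a) and (b), this expression tends to $\prod_a\E N^0_{j_a}$. So the joint factorial moments of the $N'_j$ converge to those of the $N_j^0$. For each fixed $M$, the vector $(N'_j)_{j\le M}$ therefore converges in law to $(N_j^0)_{j\le M}$.

By Lemma~\ref{LEM:cluster} with $r=1$, the expected number of solutions whose cluster is not a subcube of dimension at most $M$ is $\mu\fP(J>M)+o(1)$. Suppose that there is no such solution. Then near solutions are at distance at most $M$, so nearness is an equivalence relation on $\cS$ for large $n$. Its classes are the clusters, and each contains exactly one leader. Hence $Z=\sum_{j\le M}2^jN_j'$.

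Likewise, $\mu W=\sum_{j\le M}2^jN_j$ except with probability at most $\mu\fP(J>M)$. Letting $n\to\infty$ and then $M\to\infty$ proves both limits.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{LEM:sat}]
Use (\ref{EQN:leaders}) with no restriction on the sizes. By Lemma~\ref{LEM:cluster}(c), and since $\lambda=o(\sqrt n)$, the $r$th factorial moment of the number of leaders is $(1+o(1))\mu^re^{-r\lambda/2}\to\kappa^r$. This number therefore converges in law to $\Poi(\kappa)$. It is positive exactly when $Z>0$, because the solution with the smallest mark is a leader.
\end{proof}

\end{document}
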